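\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{{\bf Logarithmic convergence in the adsorption of long line segments on a square lattice}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the random sequential adsorption of $k$-mers on the square lattice. We prove that the coverage differs from a limiting curve by at most $C/\ln k$ at all times, jamming included. The convergence is indeed logarithmic: the largest error is at least $c/(\ln k)^2$, so that no correction in powers of $1/k$ holds uniformly in time. Bounds of the same form govern the approach to jamming, and show that the jammed state has $k^{-1+o(1)}$ contacts per site between perpendicular segments.
\end{abstract}

\section{Introduction}

In random sequential adsorption (RSA), objects are dropped one at a time, and each is kept for ever if it overlaps none of those already kept~\cite{Evans}. The basic observable is the coverage, and in particular its final value at jamming. For $k$-mers on a line this value tends to R\'enyi's parking constant with a correction of order $1/k$~\cite{Renyi,MacKenzie}, and in the continuum limit it is reached as the inverse of the time. For aligned squares the approach to jamming follows the law $(\ln t)/t$~\cite{Swendsen}, which also fits simulations of rectangles with two orientations and a fixed aspect ratio~\cite{PLC}.

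For horizontal and vertical $k$-mers on the square lattice, Bonnier, Hontebeyrie, Leroyer, Meyers and Pommiers~\cite{BHLMP} fitted the jamming coverage, simulated up to $k=512$, by
$$0.660+\frac{1.071}{k}-\frac{3.47}{k^2}\ .$$
They obtained a similar expression by expanding the time-dependent coverage in powers of $1/k$ and resumming each coefficient. Later data favoured a correction $k^{-\alpha}$, with $\alpha\simeq0.77$~\cite{KP} or $\alpha\simeq0.72$~\cite{LKTL}. Slutskii, Barash and Tarasevich~\cite{SBT} reached $k=2^{17}$, and also fitted the proportion of contacts between perpendicular segments by $k^{-1.82}$; see~\cite{KK} for more recent simulations. Rigorous work has dealt with the connectivity of the jammed state~\cite{KKB,SBT}. We know of no published proof of a bound on the finite $k$ correction, and all the forms just quoted are power laws.

We show here that the convergence of the coverage curve is logarithmic. Our starting points are the remark of~\cite{BHLMP} that a single line sees the transverse segments as point obstacles, and the observation~\cite{UTEG} that domains of parallel segments are staked out first and filled afterwards. The slow convergence is due to places where a segment fits almost exactly between two obstacles.

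In section 2 we define the limiting curve, state the results and prove the upper bounds. In section 3 we construct configurations with an almost exact fit, and deduce the lower bounds. The last section discusses what remains open.

\section{The limit of long segments}

\subsection{The model and the results}

A position is a set of $k$ consecutive sites in a row (type H) or in a column (type V) of the infinite lattice. The positions receive deposition attempts at the times of independent Poisson processes of rate one. The coverage $\theta(k,t)$ is the probability that a given site is occupied at time $t$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line, and $k$ is always large.

We take the segment as unit of length, so that the lattice spacing is $\epsilon=1/k$. We identify a position with its centre and use the maximum norm. The open unit square centred on a segment is called its {\em square}. Two perpendicular segments cross when the centre of one lies in the square of the other. Two parallel segments overlap when they are on the same line at distance less than 1. There are two natural times,
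$$\tau=k^2t\ ,\qquad s=kt\ .$$
Attempts of each type have unit intensity per unit area in the time $\tau$, and unit intensity per unit length of a given line in the time $s$.

In the {\em needle process}, H and V centres arrive in the plane as independent Poisson processes of unit intensity in the time $\tau$. An arrival is accepted unless it lies in the square of an accepted needle of the other type. Its fate depends only on the {\em chains} starting from it, that is, on sequences of arrivals with decreasing times and steps of length at most 2. Before time $\tau$, the mean number of chains of $n$ steps from a given arrival is at most $(C\tau)^n/n!$. The process is therefore well defined, as is the lattice one (see~\cite{Penrose} for such constructions). Induction along the chains shows that it is {\em monotone}: adding H arrivals can only enlarge the set of accepted H needles and reduce the set of accepted V needles. This is a familiar feature of RSA on bipartite graphs~\cite{PS,PR}.

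Let $A_\tau$ be the complement of the squares of the V needles accepted by time $\tau$, and let $A_\infty=\bigcap_\tau A_\tau$. A horizontal or vertical line meets $A_\tau$ in closed {\em free intervals}, at distance at least 1 from each other.

Independently, let {\em cars} arrive on the line $y=0$ with unit intensity in the time $s$. A car parks if its centre is in $A_\infty$ and at distance at least 1 from the centres of the cars already parked. Thus R\'enyi's process is run on each free interval. We define $\Theta(s)$ as twice the mean number of centres parked in $[0,1)$ by time $s$.

Our first result is
\begin{equation}
|\theta(k,t)-\Theta(kt)|\le \frac{C}{\ln k}\qquad\mbox{for all } 0\le t\le\infty\ .\label{upper}
\end{equation}
In particular the jamming coverage is $\Theta(\infty)+O(1/\ln k)$. The second is that no power of $k$ can replace the logarithm:
\begin{equation}
\sup_t|\theta(k,t)-\Theta(kt)|\ge\frac{c}{(\ln k)^2}\ .\label{lower}
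\end{equation}
The approach to jamming is equally slow. For $s$ larger than an absolute constant and all $k\ge s$,
\begin{equation}
\frac{c}{(\ln s)^2}\le\theta(k,\infty)-\theta(k,s/k)\le\frac{C}{\ln s}\ ,\label{kinetics}
\end{equation}
and the same bounds hold for $\Theta(\infty)-\Theta(s)$. At later times,
\begin{equation}
\theta(k,t_2)-\theta(k,t_1)\ge\frac{c\,(e^{-t_1}-e^{-t_2})}{(\ln k)^2}\qquad\mbox{for } k^{-1/2}\le t_1<t_2\le\infty\ .\label{late}
\end{equation}
Finally, let $N(k)$ be the mean number, per site, of pairs of adjacent sites that belong to perpendicular segments at jamming. Then
\begin{equation}
\frac{c}{k(\ln k)^2}\le N(k)\le\frac{C}{k\ln k}\ .\label{contacts}
\end{equation}

\subsection{Three preliminary estimates}

We call a point $z$ {\em guarded} if each of the four open quadrants with apex $z$ contains an accepted H needle at distance less than $1/2$ from $z$. A square that contains $z$ contains one of these four centres, namely the one in the quadrant pointing towards its own centre. A guarded point therefore belongs to $A_\infty$. For $r<1/4$, we say that $z$ is {\em $r$-guarded} if the four needles can be found in the four boxes $z+(\pm[r,2r])\times(\pm[r,2r])$. We have
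\begin{equation}
P(z\in A_\tau,\ z\mbox{ is not $r$-guarded at time }\tau)\le 8r+4e^{-r^2\tau}\ .\label{guard}
\end{equation}
Indeed, a line carries at most one free interval per unit length. Enlarging the complement of $A_\tau$ by $2r$, first horizontally and then vertically, thus raises its density by at most $8r$. If $z$ is outside the enlarged set, every H arrival in the four boxes has been accepted, and each box is empty with probability $e^{-r^2\tau}$.

Next, long free intervals are rare:
\begin{equation}
P(A_1\mbox{ contains a given horizontal segment of length }R)\le Ce^{-cR}\ .\label{long}
\end{equation}
To see this, place disjoint boxes of side 2 along the segment. Independently and with a fixed positive probability, each receives before time 1 a V arrival near its centre and no H arrival.

Lastly, let cars park with their centres restricted to an interval of length $b\ge s^{-1/2}$. Then
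\begin{equation}
P(\mbox{parking is not finished at time }s)\le3(b+1)s^{-1/2}\ .\label{park}
\end{equation}
Each maximal interval of available centres that appears in the process receives exactly one car, so there are at most $b+1$ of them. The car is uniform in the interval, and arrives after an exponential time whose rate is the length. Only an interval of length at least 1 can leave non-empty pieces, and it leaves one shorter than $w=s^{-1/2}$ with probability at most $2w$. Such a piece therefore occurs with probability at most $2w(b+1)$. The waiting times of the intervals of length at least $w$ have a sum of mean at most $(b+1)/w$, and Markov's inequality gives Eq.(\ref{park}).

\subsection{Short free intervals}

This subsection contains the main estimate. The set
$$I_\tau(y)=\{x\in[0,1/4]:(x,y)\in A_\tau\}$$
is an interval, which a V needle can only cut from the left or from the right, or remove. Write $I_\tau=I_\tau(0)$, and let $G_\tau$ be the set of points of $[0,1/4]\times\{0\}$ guarded at time $\tau$. For integer $L$, put
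$$E_L=\{I_{2^L}\ne\emptyset,\ |G_{2^L}|<2^{-L}\}\ ,\qquad \eta_L=P(E_L)\ .$$
These events decrease with $L$. We shall prove that $\eta_L\le C/L$. Since $G_{2^L}\subset I_\tau\subset I_{2^L}$ for $\tau\ge2^L$, this implies, for small $w$,
\begin{equation}
P(I_\tau\ne\emptyset,\ |I_\tau|<w)\le\frac{C}{\ln(1/w)}\qquad\mbox{for } 1/w\le\tau\le\infty\ .\label{short}
\end{equation}
The idea is that an interval needs many cuts to become very short. Most of these cuts occur at a rate controlled by the rate of the H arrivals that would guard it.

\paragraph{Levels.}
Take $L$ large and set $\tau_1=2^L$, $\tau_2=2^{20L}$. A {\em cell of level $n$} is a closed dyadic interval of length $2^{-n}$. The row $y$ {\em crosses} level $n$ at the first time $\sigma_n(y)$ when $I_\tau(y)$ contains no such cell. We write $\sigma_n=\sigma_n(0)$.

Outside an event of probability $C2^{-L}$, the event $E_{20L}$ implies
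\begin{equation}
\tau_1<\sigma_{4L}\le\sigma_{5L}\le\tau_2\ .\label{window}
\end{equation}
For the first inequality, the ends of $I_{\tau_1}$ are among $0$, $1/4$ and the sides of the squares of earlier arrivals. Two of these are within $2^{1-4L}$ of each other with probability at most $C\tau_1^22^{-4L}$. For the last, Eq.(\ref{guard}) with $r=\tau_2^{-1/3}$ bounds the mean of $|I_{\tau_2}\setminus G_{\tau_2}|$ by $C2^{-20L/3}$, and we apply Markov's inequality.

For a cell $K$, let $h_\tau(K,y)$ be the largest $h\le1/4$ such that $K\times[y-h,y+h]\subset A_\tau$, or zero if there is none. Suppose that a V needle makes the row $y$ cross level $n$ and leaves its interval non-empty. We attach two objects to this cut:
\begin{itemize}
\item the cell $K$ of level $n$ that, among those contained in the interval just before the cut, is nearest to the surviving end;
\item the overhang $\Delta$, which is the distance from $y$ to the nearer horizontal side of the square of the needle.
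\end{itemize}
Given $\rho>0$, the cut is {\em grazing at level $n$} if $\Delta\le h/\rho$, where $h$ is the value of $h_\tau(K,y)$ just before it.

\paragraph{Most cuts are grazing.}
We claim that, for each $n\ge2$,
\begin{equation}
P(I_{\tau_2}\ne\emptyset,\ \sigma_n\le\tau_2,\ \mbox{the cut is not grazing at level }n)\le96\rho\ .\label{graze}
\end{equation}
Consider the rows $y\in[0,1/4]$ with $I_{\tau_2}(y)\ne\emptyset$ and $\sigma_n(y)\le\tau_2$. They fall into four symmetric classes. We treat the class in which the needle $v$ acting at time $\sigma_n(y)$ cuts from the right and has its centre at or above $y$.

Let $(a(v),b(v))$ be the lower left corner of the square of $v$. Within $[0,1/4]^2$, this square covers exactly the points with abscissa greater than $a(v)$ and ordinate greater than $b(v)$. Moreover $\Delta=y-b(v)$. If $l$ is the left end of the interval in row $y$ at the time of the cut, then
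\begin{equation}
\min K-2^{-n}<l\le a(v)<\max K\ .\label{cell}
\end{equation}
Group together the rows with the same pair $(v,K)$. To a group $\Gamma$ attach the interval $(b(v),\sup\Gamma)\subset[-1/2,1/4]$, and call its length $\Delta_\Gamma$.

Suppose that the intervals of two groups $(v,K)$ and $(v',K')$ have a common point, and that $v$ arrived before $v'$. Choose rows $y$ and $y'$ of the two groups above this point. Both squares reach both rows. Since $K'$ is still free in row $y'$ after the arrival of $v$, we have $\max K'\le a(v)<\max K$. Since row $y$ survives $v'$, we have $\max K'>a(v')\ge l>\min K-2^{-n}$. Hence $K'$ is the left neighbour of $K$.

It follows that the intervals of three different needles have no common point. By Eq.(\ref{cell}), a needle belongs to at most two groups. No point is therefore covered more than four times, and
$$\sum_\Gamma\Delta_\Gamma\le3\ .$$
Just before the arrival of $v$, the cell $K$ is free in every row of $\Gamma$, and hence in every row between two of them. The cut is thus grazing for all rows of $\Gamma$ at distance more than $\rho\Delta_\Gamma$ from $\inf\Gamma$ and $\sup\Gamma$. The other rows, in all groups and all four classes, have measure at most $24\rho$. Translation invariance in $y$ gives Eq.(\ref{graze}).

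\paragraph{The rate of grazing cuts.}
From now on $y=0$. Put $\delta=2^{-5L-1}$. The {\em shadow} $S_\tau$ is the union of the rectangles $K\times[-h_\tau(K,0),h_\tau(K,0)]$ over the cells $K\subset I_\tau$ of length $\delta$.

Let $K_n$ be the leftmost cell of level $n$ in $I_\tau$, and $h_n=h_\tau(K_n,0)$. To cut from the right and be grazing at level $n$, an arrival must have its abscissa in an interval of length $2|K_n|$ and its ordinate in a set of measure $2h_n/\rho$. The rate of such arrivals is at most $4|K_n|h_n/\rho$.

The right halves of the cells $K_n$ have disjoint interiors, because $K_{n+1}$ is either the left half of $K_n$ or lies to its left. Thus $\sum_{n\le5L}|K_n|h_n\le|S_\tau|$. Counting both sides, we find that
\begin{equation}
\mbox{levels $n\le5L$ are crossed by grazing cuts at total rate at most }8|S_\tau|/\rho\ .\label{rate}
\end{equation}

\paragraph{Crossing a block of levels.}
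Set $p=\frac12(1-e^{-1/6})^4$, and fix an integer $J$ with $(1-p)^J\le1/40$. Put
$$m=\lfloor L/(2J)\rfloor\ ,\qquad \rho=32/m\ ,\qquad n_j=4L+2mj\quad(0\le j\le J)\ .$$
For $j<J$, write $\sigma=\sigma_{n_j}$ and $\sigma'=\sigma_{n_{j+1}}$. Let $B_j$ be the event that $\sigma<\sigma'<\infty$, that $|G_{\sigma'}|<\delta/3$, and that at least $m/2$ of the levels in $(n_j,n_{j+1}]$ are crossed by grazing cuts during $(\sigma,\sigma']$. We claim that
\begin{equation}
P(B_j\mid\mbox{the past at time }\sigma)\le1-p\ .\label{block}
\end{equation}
Starting at time $\sigma$, run an auxiliary needle process that ignores the H arrivals falling in its own current shadow. Stop it when it crosses level $n_{j+1}$, or when the space-time volume $Z$ swept by its shadow reaches 1. We recover the true process by filling the swept region with an independent Poisson process of H arrivals. The total input has the right law, since the shadow at each instant is determined by the past.

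By monotonicity, the set $A_\tau$ of the true process contains that of the auxiliary one. All the added arrivals are therefore accepted, and the auxiliary process stops no later than $\sigma'$. Given the auxiliary process, there are three cases.
\begin{itemize}
\item $Z=1$. Cut the swept region at two abscissae into three parts of equal volume. Its projection on the $x$ axis has mass 1 and is uniform on each cell of length $\delta$, so the two abscissae are at least $\delta/3$ apart. The line $y=0$ cuts the two outer parts into four pieces of volume $1/6$. With probability $2p$ each piece receives an arrival. All points between the two abscissae are then guarded, and $B_j$ fails.
\item $Z<1$, and the auxiliary process crosses fewer than $m/2$ levels of the block by grazing cuts. With probability at least $e^{-1}\ge2p$ no arrival is added. The two processes then coincide, and $B_j$ fails.
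\item $Z<1$, and it crosses at least $m/2$ levels of the block by grazing cuts. By Eq.(\ref{rate}) and Markov's inequality, this case has probability at most $16/(\rho m)=1/2$.
\end{itemize}
This proves Eq.(\ref{block}).

\paragraph{Deep cuts.}
We must also exclude that one cut crosses a large part of a block. We claim that, for $j<J$ and $n=n_j$,
\begin{equation}
P(E_{20L},\ \tau_1<\sigma_n=\sigma_{n+m}\le\tau_2)\le C/L\ .\label{deep}
\end{equation}
For a cell $K$ of level $n$ and an integer $i\le20L$, put $h=L^22^{-i}/|K|$. If $h\le1/4$, cut $K\times[-h,h]$ into three columns and two rows of equal size. Outside an event of probability $CL2^{5L}e^{-L^2/3}$, the four corner pieces of all these rectangles receive an H arrival before the corresponding time $2^i$. If such a rectangle lies in $A_{2^i}$, the middle third of $K$ is then guarded, which is impossible on $E_{20L}$. We may thus assume that $|K|h_\tau(K,0)\le2L^2/\tau$ for all $K$ and all $\tau\in[\tau_1,\tau_2]$.

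A cut that crosses both levels lands within $2^{1-n-m}$ of the surviving end. As long as the last inequality holds, such cuts that are grazing at level $n$ occur at rate at most $16\cdot2^{-m}L^2/(\rho\tau)$. The integral of this rate over $[\tau_1,\tau_2]$ is exponentially small in $L$. The cuts that are not grazing contribute at most $96\rho$, by Eq.(\ref{graze}). This gives Eq.(\ref{deep}).

\paragraph{The recursion.}
Suppose that $E_{20L}$ occurs. By Eqs.(\ref{window}) and (\ref{deep}), outside an event of probability $C/L$, the $m$ levels in $(n_j+m,n_{j+1}]$ are crossed strictly after $\sigma_{n_j}>\tau_1$ and by time $\tau_2$, for every $j<J$. By Eq.(\ref{graze}), outside a further event of probability $192J\rho$, at least half of them are crossed by grazing cuts, again for every $j$. Then all the events $B_j$ occur, together with the event $E_L\cap\{\sigma_{4L}>\tau_1\}$, which is known at time $\tau_1$. Applying Eq.(\ref{block}) $J$ times, we obtain
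$$\eta_{20L}\le\frac{\eta_L}{40}+\frac CL\ .$$
Hence $L\eta_L$ is bounded along the powers of 20. As $\eta_L$ is non-increasing, $\eta_L\le C/L$ for all $L$, and Eq.(\ref{short}) is proved.

\subsection{Finite length effects}

We now compare the lattice with the limiting model. Put
$$R=k^{1/60}\ ,\qquad s_0=R^4\ ,\qquad r=R^{-6}\ ,\qquad\tau_0=R^{13}\ .$$
Let $y=0$ be a lattice row. Up to time $\tau_0$, we generate the lattice attempts by rounding each needle arrival to the nearest position of its type. Afterwards, the H attempts in the row $y=0$ are the rounded cars, and all other attempts are independent.

Let $\Sigma$ be the union of $[-1,2]$ and of the free intervals of $A_{\tau_0}$ on $y=0$ that meet $[-1,2]$. There are at most four such intervals. We discard the following events.
\begin{enumerate}
\item One of these intervals is shorter than $s_0^{-1/2}$. Covering $[-2,3]$ by intervals of length $1/4$ and using Eq.(\ref{short}), we bound the probability by $C/\ln k$.
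\item $\Sigma$ leaves $[-R,R]$, or the parking process run on the whole of one of these intervals is not finished at time $s_0$. Outside the first event this has probability at most $C/R$, by Eqs.(\ref{long}) and (\ref{park}).
\item A car arrives before $s_0$ at a point of $[-R,R]$ that is in $A_{\tau_0}$ but is not $r$-guarded at time $\tau_0$, or a car arrives in $[-2R,2R]$ before $s=\epsilon\tau_0$. By Eq.(\ref{guard}), the probability is at most $C/R$.
\item A chain starting in $[-2R,2R]^2$ before time $\tau_0$ leaves $Q=[-C\tau_0,C\tau_0]^2$. For $C$ large, the probability is exponentially small in $\tau_0$.
\item There is a near coincidence. Consider the needle arrivals in $Q$ before $\tau_0$, the cars in $[-2R,2R]$ before $s_0$, and the origin. We mean that one of the following numbers is within $3\epsilon$ of a multiple of $1/2$: the difference of the abscissae of two of these points at distance at most 3; the difference of the ordinates of two needles at distance at most 3; or the ordinate of a needle in $[-2R,2R]^2$. The mean number of near coincidences is at most $C\tau_0^4\epsilon=CR^{-8}$.
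\end{enumerate}
Suppose that none of these events occurs. By items 4 and 5, the lattice and needle processes accept the same arrivals in $[-2R,2R]^2$ up to time $\tau_0$, and none of these is an H segment in the row $y=0$.

Consider a car arriving in $\Sigma$ before $s_0$. If it is outside $A_{\tau_0}$, it is rejected in both models. Otherwise it is $r$-guarded. It then lies in $A_\infty$ and, since $r\gg\epsilon$, its rounded position is never crossed by a V segment of the lattice. By item 5, two cars overlap if and only if their rounded positions do. Up to time $s_0$, both models therefore accept in $\Sigma$ the same cars as the parking process on $A_{\tau_0}$.

At time $s_0$ that process is finished, so the open intervals excluded by V needles and by parked cars cover $\Sigma$. By item 5 they still cover it after rounding. Neither model accepts anything more in $\Sigma$.

The numbers of centres accepted in $[0,1)$ are thus equal at all times. In any event they are 0 or 1, and their means are $\theta(k,t)/2$ and $\Theta(kt)/2$. This proves Eq.(\ref{upper}).

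Two more bounds follow. First, by Eqs.(\ref{long}), (\ref{park}) and (\ref{short}), outside an event of probability $C/\ln s$ the free intervals of $A_\infty$ that meet $[0,1)$ have lengths between $s^{-1/2}$ and $s^{1/4}$ and are finished at time $s$. Hence $\Theta(\infty)-\Theta(s)\le C/\ln s$. With Eq.(\ref{upper}), this gives the upper bound in Eq.(\ref{kinetics}).

Second, every contact between perpendicular segments involves an end of one of them, and the other segment then crosses a position next to the first. This cannot happen next to an $r$-guarded car. The probability that a segment centred in $[0,1)$ has a contact at one of its ends is therefore at most $C/\ln k$. As $[0,1)$ contains $k$ positions, we obtain the upper bound in Eq.(\ref{contacts}).

\section{Slow filling of the square lattice}

We now work directly on the lattice. The mechanism is the following. An H segment stops the V segments that approach its two ends, and these form two walls at a distance only slightly larger than 1. The rows just above it can still receive a segment, but very slowly. They would normally be destroyed by V segments coming down from above. This is delayed if a V segment stands just above the H segment and is itself squeezed between two walls. For a window of height $\lambda$ between the two segments, the delay lasts until $\ln\tau$ is of order $1/\lambda$.

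\subsection{The initial configuration}

Fix $s\le k$, with $s$ larger than a sufficiently large absolute constant, and put $\lambda=1/\ln s$. In particular $2\lambda\le0.01$. Choose an H position $H_0$ as origin, and a V position
$$V_0=(d,\tfrac12+g)\ ,\qquad|d|\le0.01\ ,\qquad\lambda\le g\le2\lambda\ .$$
The reflection $z\mapsto V_0-z$ exchanges H and V positions. We denote it by a prime. Both coordinates of a V position lie in $\frac12+\epsilon({\mathbb Z}+\frac12)$.

We say that $(H_0,V_0)$ is a {\em seed} if the attempts in $\Lambda=[-4,4]^2$ during $0\le\tau\le1$ are exactly twelve, on twelve different lines, namely:
\begin{itemize}
\item one at $H_0$ and one at $V_0$;
\item five V attempts, one within $0.01$ of each of the points $(\pm0.6,-0.2)$, $(\pm0.6,-0.6)$ and $(0,-0.6)$;
\item five H attempts, one within $0.01$ of each of the reflected points.
\end{itemize}
This has probability at least $c\epsilon^4$. No two of the twelve segments meet, so all are accepted. Until section 3.3, probabilities are conditional on the seed.

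Put
$$W=[-1.05,1.05]\times[-1.05,0.25]\ ,\qquad D=[-0.11,0.11]\times[-0.11,g]\ .$$
The squares of the six V segments cover $W\setminus D$. An H segment with centre in $W$ can therefore be accepted only in $D$. In the same way, a V segment with centre in $W'$ can be accepted only in $D'$. An {\em intruder} is a segment accepted after time 1 at an H position of $D$ or a V position of $D'$.

The walls will be built from three {\em reservoirs} of V positions,
$$U_\pm=\{0.5<\pm x\le0.55,\ -0.3\le y\le-0.25\}\ ,$$
$$U_0=\{0.2\le x\le0.25,\ -0.55\le y<-0.5\}\ ,$$
and from the three reflected reservoirs of H positions. A {\em leader} is an attempt in a reservoir that is the first attempt after time 1 among the positions of its line in $\Lambda$.

No seed segment lies along a line of a reservoir. A position in $U_\pm$ or $U_0$ does not cross $H_0$, and every H position crossing it is in $W$. The reflected statement holds too. Hence {\em all leaders are accepted as long as there is no intruder}.

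Let $D_\tau$ be the set of H positions in $D$ not crossed by a leader at time $\tau$, and $D'_\tau$ the analogous set of V positions in $D'$. An attempt at a time $\tau>1$ in $D_\tau$ or $D'_\tau$ is called {\em dangerous}. There is no intruder before the first dangerous attempt.

\subsection{The closing of the walls}

Let $\xi_+(\tau)$, $\xi_-(\tau)$ and $\xi_0(\tau)$ be the distances from the square of $H_0$ to the nearest leader in each reservoir, with the value $0.11$ if there is none. They are at least $\epsilon/2$, and
\begin{equation}
D_\tau\subset[-\xi_-,\xi_+]\times[-\xi_0,g]\ .\label{box}
\end{equation}
In the time $\tau$, a line receives attempts in $\Lambda$ at rate at most $9\epsilon$. For $2\le\tau\le k$, it thus has by time $\tau$ a leader at one of $n$ prescribed reservoir positions with probability at least
\begin{equation}
n\epsilon^2(\tau-1)e^{-9\epsilon\tau}\ge c\,n\epsilon^2\tau\ .\label{leader}
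\end{equation}
Different lines are independent. For $\epsilon\le x\le0.05$, each of the three distances therefore exceeds $x$ with probability at most $e^{-cx\tau}$. As they decrease in time, their mean squares are at most $Cf(\tau)^2$ for all $\tau\ge1$, where
$$f(\tau)=1/\min(\tau,k)\ .$$
Define the time $T$ by $\int_s^Tf\,d\tau=\ln s$. Then $\int_1^Tf\,d\tau=2/\lambda$ and $\int_1^Tf^2d\tau\le2$. By Eq.(\ref{box}) and its reflection, the total intensity
$$X=\epsilon^2\int_1^T(\#D_\tau+\#D'_\tau)\,d\tau$$
of the dangerous attempts up to time $T$ has mean at most
\begin{equation}
C\int_1^T(\lambda f+f^2)\,d\tau\le C\ .\label{danger}
\end{equation}

We also need the walls not to close too fast. Let $\zeta(\tau)$ be the minimum of $0.05$ and of the numbers $|x|-\frac12$, over all V attempts in $\Lambda$ with $|x|>\frac12$ up to time $\tau$. An H attempt at a time $\tau\in(s,T]$ is called {\em useful} if
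$$|x|<\zeta(\tau)\ ,\qquad g/2<y\le g\ .$$
Useful attempts are among the dangerous ones. Their total intensity $Y$ is at least $c\lambda\int_s^T\zeta\,d\tau$.

For $0<\kappa<1/2$ and $\tau\ge s$ we have $P(\zeta(\tau)<\kappa f(\tau))\le36\kappa$. For $\tau\le k$ this follows by counting the attempts in at most $4\kappa/(\epsilon\tau)$ columns. For $\tau>k$ the event is empty, since $\zeta\ge\epsilon/2$. By Markov's inequality, $\int_s^T\zeta\,d\tau\ge\frac{\kappa}{2}\ln s$ outside an event of probability $72\kappa$, and then $Y\ge c\kappa$.

Finally, let $F$ be the event that at time $\tau=s$ each of $U_+$ and $U_-$ has a leader in one of its $\lfloor k/s\rfloor$ columns nearest to the square of $H_0$. By Eq.(\ref{leader}), its probability is bounded below by an absolute constant. On $F$, each row of $D_s$ has at most $2\lfloor k/s\rfloor-1$ positions.

Choosing $\kappa$ small and using Eq.(\ref{danger}), we see that with probability at least $c$ we have simultaneously $F$, $X\le C$ and $Y\ge c$. These three events do not depend on the attempts at the H positions of $D$ or the V positions of $D'$, because the lines of the reservoirs and the columns $|x|>\frac12$ contain none of these positions. Given all the other attempts, the probability that exactly one dangerous attempt occurs up to $T$, and that it is useful, is $Ye^{-X}$.

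We call the seed {\em successful} if $F$ occurs and the first dangerous attempt is useful. We have shown that
\begin{equation}
P(\mbox{the seed is successful})\ge c\ .\label{success}
\end{equation}

Suppose that the seed is successful, and let $H_1=(x_1,y_1)$ be the useful attempt. It is accepted, for the following reasons. An H segment overlapping it would be in $W$, and so would be an intruder. A V segment with $|x|>\frac12$ cannot cross it, by the definition of $\zeta$. A V segment with $|x|<\frac12$ that crosses it and avoids $H_0$ has its ordinate in $(\frac12,\frac12+y_1)$. It is then in $W'$ and differs from $V_0$, so it too would be an intruder.

Now take a row with $0<y\le g/2$. There are at least $\lambda k/3$ of them. A V segment that crosses the position $(0,y)$ and avoids $H_0$ has its ordinate in $(\frac12,\frac12+y)$. It could only be accepted in $D'$, where it would cross $H_1$. The position $(0,y)$ is thus never crossed.

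We conclude that each of these rows has no segment in $D$ when $H_1$ arrives, and receives one eventually, at one of at most $2\lfloor k/s\rfloor-1$ positions.

\subsection{The large $k$ regime}

Each lattice site gives one choice of $H_0$, and there are at least $c\lambda k^2$ choices of $V_0$. By Eq.(\ref{success}), the mean number of successful seeds per site is at least $c\lambda\epsilon^2$. Different seeds lead to different segments, since a seed allows no other attempt near $H_0$ or $V_0$ before $\tau=1$. The late segments just found therefore number at least $c\lambda^2\epsilon$ per site, and account for a coverage of at least $c\lambda^2$.

The success of a seed is known when $H_1$ arrives. From then on, each of its rows receives attempts at its remaining positions at rate at most $2k/s$ in the time $t$. It is still empty at $t=s/k$ with probability at least $e^{-2}$. Hence
$$\theta(k,\infty)-\theta(k,s/k)\ge\frac{c}{(\ln s)^2}\ ,$$
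which completes Eq.(\ref{kinetics}). Letting $k\to\infty$ and using Eq.(\ref{upper}), we obtain the same bound for $\Theta(\infty)-\Theta(s)$.

A position can be filled after time $t$ only if it has received no earlier attempt, so $\theta(k,\infty)-\theta(k,t)\le2ke^{-t}$. Comparing the times $t=k$ and $t=\infty$ gives
$$2\sup_t|\theta(k,t)-\Theta(kt)|\ge\Theta(\infty)-\Theta(k^2)-2ke^{-k}\ge\frac{c}{(\ln k)^2}\ ,$$
which is Eq.(\ref{lower}).

Now take $s=k$. Each of the rows then has a single available position, an exact fit between two V segments. Its segment touches both of them, which gives the lower bound in Eq.(\ref{contacts}). Moreover $T=k(1+\ln k)$, so $H_1$ arrives before $t=k^{-1/2}$. The row is filled by the next attempt at its position. For $t_1\ge k^{-1/2}$, this attempt falls in $(t_1,t_2]$ with probability at least $e^{-t_1}-e^{-t_2}$. This proves Eq.(\ref{late}).

\section{Conclusion}

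The jamming coverage of $k$-mers on the square lattice is within $C/\ln k$ of its limit $\Theta(\infty)$, and the whole coverage curve converges with a largest error between $c/(\ln k)^2$ and $C/\ln k$. In contrast with the one-dimensional problem, no expansion of the form $\Theta(kt)+O(k^{-\alpha})$ holds uniformly in time, for any $\alpha>0$. The limiting curve itself approaches jamming more slowly than any power of the time. The proportion of contacts measured in~\cite{SBT} is $N(k)$ divided by a number of contacts that is at most two per site. By Eq.(\ref{contacts}), its fitted decay $k^{-1.82}$ cannot be asymptotic.

For each fixed $t\in(0,\infty]$, Eqs.(\ref{upper}) and (\ref{kinetics}) give $\theta(k,t)=\Theta(\infty)+O(1/\ln k)$. By Eq.(\ref{late}), this error can be $o((\ln k)^{-2})$ for at most one value of $t$. A power-law correction is thus impossible at every fixed time, with at most one exception.

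We have not proved that the exception, if there is one, differs from $t=\infty$. At jamming itself we therefore have only the upper bound. The fits of~\cite{BHLMP,KP,LKTL} could be asymptotically correct only if the logarithmic terms cancelled at exactly that time. We also leave open the exact power of the logarithm, which lies between 1 and 2; we conjecture that it is 2. Finally, we have not evaluated $\Theta(\infty)$ or the constants. The seeds of section 3 are very rare, so our results do not conflict with the quality of power-law fits at the lengths simulated so far.

\end{document}
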